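\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{A short proof of the rate of convergence for moderately interacting particles with singular kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olivera, Richard and Toma\v sevi\'c proved that the mollified empirical measure of a moderately interacting particle system with singular kernel converges at an explicit rate to the solution of a nonlinear Fokker-Planck equation, in all moments of the $L^\infty(0,T;L^1\cap L^r)$ norm. We give a short proof of this theorem, with the same assumptions and the same rate. We also derive their propagation of chaos theorem, by a change of measure on two particles.

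The noise is estimated one Fourier mode at a time, using the Burkholder-Davis-Gundy inequality for real martingales. A pointwise bound on the flux removes the need for an a priori estimate on the particle density. The proof uses no infinite-dimensional stochastic integral, no Sobolev space and no estimate of time increments.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60K35, 60H30, 35K55, 35Q84.

\section{Introduction and main results}

This note concerns the approximation by particles of the nonlinear Fokker-Planck equation
\begin{equation}\label{eq:PDE}
\partial_t u=\Delta u-\nabla\cdot\big(u\,(K*u)\big),\qquad t>0,\ x\in\R^d,
\end{equation}
with initial datum $u_0$ and a kernel $K$ that may be singular at the origin. Examples are the Coulomb, Keller-Segel and Biot-Savart kernels. Following Oelschl\"ager \cite{Oel}, one smooths the interaction with a mollifier $V^N$ of width $N^{-\alpha}$. With a cut-off $F$ on the drift, the particles solve
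\begin{equation}\label{eq:IPS}
dX^j_t=F\Big(\frac1N\sum_{k=1}^N(K*V^N)(X^j_t-X^k_t)\Big)dt+\sqrt2\,dW^j_t,\qquad 1\le j\le N .
\end{equation}
Olivera, Richard and Toma\v sevi\'c \cite{ORT} established two main results about this system:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item its mollified empirical measure converges to $u$ at a polynomial rate;
\item its empirical measure on path space converges to the law of the McKean-Vlasov process
\begin{equation}\label{eq:MV}
dX_t=K*\mathcal L(X_t)(X_t)\,dt+\sqrt2\,dW_t,\qquad \mathcal L(X_0)=u_0 .
\end{equation}
\end{enumerate}

The hard part is (a), and its main difficulty is a stochastic convolution, which must be bounded in $L^1$ and in $L^r$, $1\le r\le\infty$, with the supremum in time inside the expectation. In \cite{ORT} this is done with martingale inequalities in UMD spaces, Sobolev embeddings, weighted estimates of time increments and the Garsia-Rodemich-Rumsey lemma. A separate a priori bound on the mollified empirical measure is then needed to close the argument.

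We replace these steps by two observations. First, the Fourier mode $\xi$ of the noise behaves like a scalar Ornstein-Uhlenbeck process with damping $|\xi|^2$ and intensity at most of order $|\xi|/\sqrt N$. Its size is thus $N^{-1/2}$ at every frequency, and the supremum in time is easily taken mode by mode. The Hausdorff-Young inequality then gives exactly the exponent of \cite{ORT}. Second, if the drift of the particles is compared directly with the drift of the limit, the error in the flux is bounded linearly, with a deterministic constant. No a priori bound is then needed.

\subsection{Notations}

\begin{itemize}[leftmargin=*]
\item $\|\cdot\|_a$ is the norm of $L^a(\R^d)$ and $a'$ is the exponent conjugate to $a$. The exponent $r\in[1,\infty]$ is fixed below, and
$\|f\|:=\|f\|_1+\|f\|_r$.
Note that $\|f\|_a\le\|f\|$ for $1\le a\le r$.
\item $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $e^{t\Delta}f=G_t*f$. Since $\|\nabla G_t\|_1=Ct^{-1/2}$, Young's inequality gives
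\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|\le\|f\|,\qquad \|\nabla\cdot e^{t\Delta}f\|\le Ct^{-1/2}\|f\| .
\end{equation}
\item $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, and $[f]_\zeta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\zeta$.
\item Constants $C$ are deterministic and independent of $N$. We omit the index $N$ from the particles and from auxiliary quantities.
\end{itemize}

\subsection{Setting}

Let $V$ be a smooth probability density with compact support. For $\alpha\in[0,1]$, put
\[
h=N^{-\alpha}\le1,\qquad V^N(x)=h^{-d}V(x/h).
\]
The cut-off $F:\R^d\to\R^d$ is $1$-Lipschitz, satisfies $|F|\le B$ for some constant $B$, and is the identity on $[-A,A]^d$. The function $F_A$ of \cite{ORT} has these properties. The $W^j$ are independent standard Brownian motions, independent of the initial positions. We write
\[
\mu^N=\frac1N\sum_{j=1}^N\delta_{X^j},\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad u^N_t=V^N*\mu^N_t .
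\]
The assumptions are those of \cite{ORT}.
\begin{itemize}[leftmargin=1.3cm]
\item[$(\mathbf A^K)$] $K\in L^p(\{|x|\le1\})$ and $K\in L^q(\{|x|>1\})$ for some $p,q\in[1,\infty]$. There are $r\ge\max(p',q')$ and $\zeta\in(0,1]$ such that $[K*f]_\zeta\le C\|f\|$ for all $f\in L^1\cap L^r$.
\item[$(\mathbf A_\alpha)$] $\alpha>0$ and $\displaystyle\kappa:=\frac12-\alpha d\Big(1-\frac1{\max(r,2)}\Big)>0$.
\item[$(\mathbf A)$] For every $m\ge1$, $\sup_{N}\max_{j\le N}\EE|X^j_0|^m<\infty$ and $\sup_N\EE\|u^N_0\|_r^m<\infty$.
\end{itemize}
H\"older's inequality on $\{|x|\le 1\}$ and on its complement gives
\begin{equation}\label{eq:K}
\sup_x|K*f(x)|\le C_K\|f\| .
\end{equation}
In particular $K*V^N$ is bounded and Lipschitz, so \eqref{eq:IPS} has a unique strong solution.

A \emph{mild solution} of \eqref{eq:PDE} on $[0,T]$ is a function $u\in\Cc([0,T];L^1\cap L^r)$ such that
\begin{equation}\label{eq:mild}
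u_t=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(b_su_s)\,ds,\qquad\text{where } b_s:=K*u_s .
\end{equation}
Such a solution exists on $[0,T]$ whenever $T$ is smaller than the maximal existence time $T_{\max}$, by the definition of $T_{\max}$.

\subsection{First main result: Rate of convergence}

The following is \cite[Theorem 1.3]{ORT}. The condition imposed there on the cut-off, namely $A\ge C_K\sup_t\|u_t\|$, implies ours by \eqref{eq:K}.

\begin{theorem}\label{th:rate}
Assume $(\mathbf A^K)$, $(\mathbf A_\alpha)$ and $(\mathbf A)$. Let $u$ be a mild solution of \eqref{eq:PDE} on $[0,T]$ and let $A\ge\sup_{t\le T}\|K*u_t\|_\infty$. For all $\varepsilon>0$ and $m\ge1$ there is $C>0$ such that, for all $N\ge1$,
\[
\Big\|\sup_{t\le T}\|u^N_t-u_t\|\Big\|_{L^m(\Omega)}\le C\,\Big\|\,\|u^N_0-u_0\|\,\Big\|_{L^m(\Omega)}+CN^{-\varrho+\varepsilon},
\]
where
\[
\varrho=\min(\alpha\zeta,\kappa)=\min\Big(\alpha\zeta,\ \tfrac12\big(1-\alpha\big(d+d(1-\tfrac2r)\vee0\big)\big)\Big).
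\]
\end{theorem}

\begin{remark}
The proof does not use the bound on $\EE\|u_0^N\|_r^m$, and $(\mathbf A_\alpha)$ serves only to make $\varrho$ positive. The H\"older condition in $(\mathbf A^K)$ enters only through the property
\begin{equation}\label{eq:holder}
\sup_{t\le T}\,[K*u_t]_\zeta<\infty
\end{equation}
of the limit. The proof therefore applies unchanged, with $r=\infty$, to the more singular Riesz kernels of \cite[Section 4]{ORT}, whenever $u$ is regular enough for \eqref{eq:holder} to hold.
\end{remark}

\paragraph{Related works.}
The comparison of $u^N$ and $u$ through Duhamel's formula comes from Flandoli, Leimbach and Olivera \cite{FLO} and from \cite{ORT}, and we keep it. It has since been applied to Euler schemes \cite{Caz}, to kinetic equations \cite{HJMRZ} and to branching particles \cite{CavRT}. The last two works also rely on martingale inequalities in Banach spaces. Hao et al.\ \cite{HJMRZ} control the deterministic error by the regularity of the limit, as we do. Cazacu, Richard and Toma\v sevi\'c \cite{CazRT} obtain bounds that are uniform in time, for small $L^k$ kernels and with a confining force. In \cite{CavRT,CazRT} the supremum in time is outside the expectation. The energy method of Knorst, Olivera and de Souza \cite{KOS}, on the torus, avoids the stochastic convolution but gives $\kappa-\alpha$ in place of $\kappa$.

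The idea of reducing the noise to scalar processes has precedents for regular mean-field interactions and negative Sobolev norms. Bertini, Giacomin and Poquet \cite{BGP} use Fourier series on the circle. Bechtold and Coppini \cite{BeCo} use maximal inequalities for self-normalised martingales. Closest to our argument, Bellingeri and Coppini \cite{BlCo} use the Fourier transform, together with the Garsia-Rodemich-Rumsey lemma. Our Lemma~\ref{lem:mode} is a crude analogue of the maximal inequality of Graversen and Peskir \cite{GP} for the Ornstein-Uhlenbeck process, and we prove it directly. The contribution of this note is to show that such a scalar bound, a tail estimate and the flux inequality \eqref{eq:flux} suffice for the whole of Theorem~\ref{th:rate}.

\subsection{Second main result: Propagation of chaos}

The next two statements correspond to \cite[Proposition 1.8 and Theorem 1.9]{ORT}. We call \emph{solution} of \eqref{eq:MV} a weak solution whose time marginals have densities forming an element of $\Cc([0,T];L^1\cap L^r)$.

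\begin{proposition}\label{prop:MV}
Assume $(\mathbf A^K)$, and let $u$ be a mild solution on $[0,T]$ such that $u_0$ is a probability density. Then \eqref{eq:MV} has a solution on $[0,T]$. Its law $\Q$ is unique and has marginals $u_t$.
\end{proposition}

\begin{theorem}\label{th:chaos}
In addition to the assumptions of Theorem~\ref{th:rate}, suppose that $\langle u^N_0,f\rangle\to\langle u_0,f\rangle$ in probability for every $f\in\Cc_b(\R^d)$. Then $\mu^N\to\Q$ in probability, for the weak topology of probability measures on $\Cc([0,T];\R^d)$.
\end{theorem}

The initial positions need not be independent or identically distributed. Nor need $\|u_0^N-u_0\|$ tend to zero, so we will use a time-integrated form of the estimate behind Theorem~\ref{th:rate}.

\paragraph{Related works.}
The proof in \cite{ORT} goes through tightness and a martingale problem. We use Girsanov's theorem instead. This is a well-known route to propagation of chaos, see Lacker \cite{Lac} and Jabir \cite{Jab}. Changing the drift of only a few particles is the partial Girsanov transform of Jabir, Talay and Toma\v sevi\'c \cite{JTT}.

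\subsection{Organisation of the paper}

Section~\ref{sec:rate} proves Theorem~\ref{th:rate} from an estimate of the noise, which is proved in the Appendix. Section~\ref{sec:chaos} proves Proposition~\ref{prop:MV} and Theorem~\ref{th:chaos}; it is not needed for Theorem~\ref{th:rate}. No result from \cite{ORT} or from the related works above is used.

\section{Rate of convergence}\label{sec:rate}

We begin with the standard Gr\"onwall lemma for the kernel $t^{-1/2}$.

\begin{lemma}\label{lem:gronwall}
Let $D,R:[0,T]\to[0,\infty)$ be bounded and measurable, with $D_t\le R_t+c\int_0^t(t-s)^{-1/2}D_s\,ds$ for all $t$. Then $\sup_tD_t\le C\sup_tR_t$ and $\int_0^TD_t\,dt\le C\int_0^TR_t\,dt$, where $C$ depends only on $c$ and $T$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $c\int_0^\infty s^{-1/2}e^{-\theta s}ds\le\frac12$, and multiply the inequality by $e^{-\theta t}$. In either norm, the integral term is then at most half the norm of $e^{-\theta t}D_t$, and can be absorbed. This gives $C=2e^{\theta T}$.
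\end{proof}

\subsection{The equation of the mollified empirical measure}

The drift in \eqref{eq:IPS} is $b^N_t(X^j_t)$, where $b^N_t:=F(K*u^N_t)$. Define the mollified flux
\[
J_t(x):=\int V^N(x-y)\,b^N_t(y)\,\mu^N_t(dy),\qquad\text{so that}\quad |J_t|\le Bu^N_t .
\]
We \emph{define} the noise as the defect in Duhamel's formula:
\begin{equation}\label{eq:M}
M_t:=u^N_t-e^{t\Delta}u^N_0+\int_0^t\nabla\cdot e^{(t-s)\Delta}J_s\,ds .
\end{equation}
This is the stochastic convolution of \cite{ORT}, up to a constant factor, but we never need to write it as a stochastic integral. Along each trajectory, $u^N$ and $J$ are continuous in time with values in $L^1\cap L^\infty$, and hence so is $M$. The following bound is proved in the Appendix.

\begin{proposition}\label{prop:noise}
For all $\varepsilon>0$ and $m\ge1$, we have $\big\|\sup_{t\le T}\|M_t\|\,\big\|_{L^m(\Omega)}\le CN^{-\kappa+\varepsilon}$.
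\end{proposition}

\subsection{Proof of Theorem \ref{th:rate}}

Set $D_t:=\|u^N_t-u_t\|$, which is bounded on $[0,T]$ for fixed $N$.

\textbf{Step 1: the flux.} By the choice of $A$ we have $F(b_s)=b_s$. Hence $|b_s|\le B$ and, by \eqref{eq:K},
\begin{equation}\label{eq:drift}
\sup_x|b^N_s(x)-b_s(x)|\le\min\{2B,\ C_KD_s\}.
\end{equation}
If $V^N(x-y)\ne0$, then $|x-y|\le Ch$. For such $x$ and $y$, \eqref{eq:drift} and \eqref{eq:holder} give
\[
|b^N_s(y)-b_s(x)|\le\eta_s:=\min\{2B,\ C(D_s+h^\zeta)\}.
\]
We now write
\[
J_s(x)-b_s(x)u_s(x)=\int V^N(x-y)\big(b^N_s(y)-b_s(x)\big)\,\mu^N_s(dy)+b_s(x)\big(u^N_s(x)-u_s(x)\big).
\]
Since $u^N_s\le|u_s|+|u^N_s-u_s|$ and $\eta_s\le2B$, we obtain the pointwise bound
\begin{equation}\label{eq:flux}
|J_s-b_su_s|\le\eta_s\,u^N_s+B\,|u^N_s-u_s|\le\eta_s\,|u_s|+3B\,|u^N_s-u_s| .
\end{equation}
As $\sup_s\|u_s\|<\infty$, it follows that $\|J_s-b_su_s\|\le C(D_s+h^\zeta)$.

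\textbf{Step 2: conclusion.} Combining \eqref{eq:mild} and \eqref{eq:M},
\[
u^N_t-u_t=e^{t\Delta}(u^N_0-u_0)+M_t-\int_0^t\nabla\cdot e^{(t-s)\Delta}(J_s-b_su_s)\,ds .
\]
By \eqref{eq:heat} and Step 1,
\begin{equation}\label{eq:key}
D_t\le\|e^{t\Delta}(u^N_0-u_0)\|+\|M_t\|+Ch^\zeta+C\int_0^t(t-s)^{-1/2}D_s\,ds .
\end{equation}
Lemma~\ref{lem:gronwall} yields $\sup_tD_t\le C\big(D_0+\sup_t\|M_t\|+N^{-\alpha\zeta}\big)$. We take the $L^m(\Omega)$ norm and apply Proposition~\ref{prop:noise}. \qed

\section{Propagation of chaos}\label{sec:chaos}

We use Girsanov's theorem for bounded drifts, and its consequence that an SDE with bounded measurable drift and noise $\sqrt2\,dW$ has a weak solution, unique in law, for every initial law \cite[Sections 3.5 and 5.3]{KS}. In particular, the solution of the linear equation
\begin{equation}\label{eq:lin}
dX_t=b_t(X_t)\,dt+\sqrt2\,dW_t
\end{equation}
started at $x$ has the law $\Q_x$ given by
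\[
\langle\Q_x,\varphi\rangle=\EE\Big[\varphi(x+\sqrt2W)\exp\Big(\frac1{\sqrt2}\int_0^Tb_t(x+\sqrt2W_t)\cdot dW_t-\frac14\int_0^T|b_t(x+\sqrt2W_t)|^2dt\Big)\Big].
\]
Since $b$ is bounded and continuous in space, the exponential is bounded in $L^2(\Omega)$ and continuous in probability as a function of $x$. So $x\mapsto\langle\Q_x,\varphi\rangle$ is continuous whenever $\varphi$ is bounded and continuous. We set $\Q:=\int\Q_x\,u_0(x)\,dx$.

\subsection{Proof of Proposition \ref{prop:MV}}

Let $X$ solve \eqref{eq:lin} with initial law $u_0$ and with any bounded measurable drift $c$ in place of $b$. Its marginals have densities $v_t$, by Girsanov's theorem. Applying It\^o's formula to $s\mapsto(e^{(t-s)\Delta}f)(X_s)$ for $f\in\Cc_c^\infty(\R^d)$ and taking expectations, we get
\[
v_t=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(c_sv_s)\,ds .
\]
For $c=b$, subtracting \eqref{eq:mild} gives $\|v_t-u_t\|_1\le C\int_0^t(t-s)^{-1/2}\|v_s-u_s\|_1ds$. Thus $v=u$ by Lemma~\ref{lem:gronwall}, and $\Q$ is the law of a solution of \eqref{eq:MV}.

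Conversely, a solution of \eqref{eq:MV} has the drift $c=K*v$, which is bounded by \eqref{eq:K}. Also by \eqref{eq:K}, $\|c_sv_s-b_su_s\|\le C_K(\|v_s\|+\|u_s\|)\|v_s-u_s\|$. The same subtraction, now in the norm $\|\cdot\|$, gives $v=u$. The process therefore solves \eqref{eq:lin}, and its law is $\Q$. \qed

\subsection{Proof of Theorem \ref{th:chaos}}

\textbf{Step 1: the drifts converge.} As a weak limit of probability densities, $u_0$ is nonnegative with mass one. For $t>0$ and $x\in\R^d$, the hypothesis gives $e^{t\Delta}u^N_0(x)\to e^{t\Delta}u_0(x)$ in probability. By dominated convergence,
\[
\EE\|e^{t\Delta}(u^N_0-u_0)\|_1=2\int\EE\big(e^{t\Delta}u_0-e^{t\Delta}u^N_0\big)^+dx\longrightarrow0 .
\]
Since $\|e^{t\Delta}f\|\le\|G_{t/2}\|\,\|e^{t\Delta/2}f\|_1$, we also have $\EE\|e^{t\Delta}(u^N_0-u_0)\|\to0$ for every $t>0$. By $(\mathbf A)$ this expectation is bounded uniformly in $t$ and $N$, so its integral over $[0,T]$ tends to zero. Now \eqref{eq:key}, the integral form of Lemma~\ref{lem:gronwall}, Proposition~\ref{prop:noise} and $(\mathbf A_\alpha)$ give $\EE\int_0^TD_t\,dt\to0$. By \eqref{eq:drift},
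\[
\delta_N:=\EE\int_0^T\sup_x|b^N_t(x)-b_t(x)|^2\,dt\le2BC_K\,\EE\int_0^TD_t\,dt\longrightarrow0 .
\]

\textbf{Step 2: two particles decorrelate.} Let $\varphi$ be continuous on $\Cc([0,T];\R^d)$ with $|\varphi|\le1$. Put $\psi(x)=\langle\Q_x,\varphi\rangle$ and $Z_j=\varphi(X^j)-\psi(X^j_0)$. Fix $j\ne k$, let $\theta^l_t=(b^N_t-b_t)(X^l_t)/\sqrt2$, and define
\[
\frac{d\widetilde\PP}{d\PP}=\exp\Big(-\sum_{l\in\{j,k\}}\Big(\int_0^T\theta^l_t\cdot dW^l_t+\frac12\int_0^T|\theta^l_t|^2dt\Big)\Big).
\]
Under $\widetilde\PP$, the processes $X^j$ and $X^k$ solve \eqref{eq:lin} with independent Brownian motions. By uniqueness in law in $\R^{2d}$, their joint law given $(X^j_0,X^k_0)$ is $\Q_{X^j_0}\otimes\Q_{X^k_0}$. Hence $\widetilde\EE[Z_jZ_k]=0$. Moreover,
\[
H:=\EE\log\frac{d\PP}{d\widetilde\PP}=\frac12\sum_{l\in\{j,k\}}\EE\int_0^T|\theta^l_t|^2dt\le\frac{\delta_N}2 .
\]
Pinsker's inequality states that $|\EE Z-\widetilde\EE Z|\le\sqrt{2H}\,\sup|Z|$ for bounded $Z$. It gives $|\EE[Z_jZ_k]|\le4\sqrt{\delta_N}$, and so
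\[
\EE\,\big|\langle\mu^N,\varphi\rangle-\langle\mu^N_0,\psi\rangle\big|^2=\frac1{N^2}\sum_{j,k}\EE[Z_jZ_k]\le\frac4N+4\sqrt{\delta_N}\longrightarrow0 .
\]

\textbf{Step 3: conclusion.} On a Polish space, weak convergence is determined by countably many bounded Lipschitz functions, so weak convergence in probability can be tested on one such function at a time. For bounded Lipschitz $f$ on $\R^d$, we have $|\langle\mu^N_0-u^N_0,f\rangle|\le Ch[f]_1\to0$. Therefore $\mu^N_0\to u_0$ weakly in probability. As $\psi$ is bounded and continuous, $\langle\mu^N_0,\psi\rangle\to\langle u_0,\psi\rangle=\langle\Q,\varphi\rangle$ in probability. By Step 2, $\langle\mu^N,\varphi\rangle\to\langle\Q,\varphi\rangle$ in probability for every $\varphi$, which proves the theorem. \qed

\appendix
\section{Appendix: Estimate of the noise}

Here we prove Proposition~\ref{prop:noise}. We use only that the drift is bounded and that the initial positions have bounded moments, together with three classical inequalities.
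\begin{itemize}[leftmargin=*]
\item Burkholder-Davis-Gundy: $\EE\sup_{s\le t}|L_s|^m\le C_m\,\EE\langle L\rangle_t^{m/2}$ for a real continuous martingale $L$ with $L_0=0$ and for $m\ge2$.
\item Hausdorff-Young: $\|f\|_a\le\|\widehat f\|_{a'}$ for $f\in L^1$ and $2\le a\le\infty$.
\item Minkowski: $\big\|\,\|f\|_{a'}\big\|_{L^m(\Omega)}\le\big\|\,\|f\|_{L^m(\Omega)}\big\|_{a'}$ for a measurable $f$ on $\Omega\times\R^d$ and $1\le a'\le m$.
\end{itemize}

\subsection{One Fourier mode}

For $\xi\in\R^d$, write $\lambda=|\xi|^2$ and $e^j_t=e^{-i\xi\cdot X^j_t}$. The Fourier transform of \eqref{eq:M} is
\begin{equation}\label{eq:Y}
\widehat M_t(\xi)=\widehat V(h\xi)\,Y_t(\xi),\qquad
Y_t(\xi):=\frac1N\sum_{j=1}^N\Big(e^j_t-e^{-\lambda t}e^j_0+\int_0^te^{-\lambda(t-s)}e^j_s\;i\xi\cdot b^N_s(X^j_s)\,ds\Big).
\end{equation}
Along each trajectory $Y$ is continuous in $(t,\xi)$. Let $Y^*(\xi)=\sup_{t\le T}|Y_t(\xi)|$.

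\begin{lemma}\label{lem:mode}
For all $m\ge2$ and $\xi\in\R^d$, we have $\EE\,Y^*(\xi)^m\le C_m(1+T|\xi|^2)\,N^{-m/2}$.
\end{lemma}

\begin{proof}
It\^o's formula gives $d(e^{\lambda t}e^j_t)=-ie^{\lambda t}e^j_t\;\xi\cdot\big(b^N_t(X^j_t)\,dt+\sqrt2\,dW^j_t\big)$. Hence
\[
L_t:=e^{\lambda t}Y_t(\xi)=-\frac{i\sqrt2}N\sum_{j=1}^N\int_0^te^{\lambda s}e^j_s\;\xi\cdot dW^j_s
\]
is a martingale. The $W^j$ are independent and $|e^j_s|=1$, so the real and imaginary parts of $L$ have quadratic variation at most $\frac2N\int_0^t\lambda e^{2\lambda s}ds\le e^{2\lambda t}/N$. By the Burkholder-Davis-Gundy inequality,
\[
\EE\sup_{s\le t}|L_s|^m\le C_m\,e^{m\lambda t}N^{-m/2},\qquad t\le T .
\]
Cover $[0,T]$ by the intervals $I_n=\{t\in[0,T]:n\le\lambda t\le n+1\}$, for the integers $0\le n\le\lambda T$. On $I_n$ we have $|Y_t(\xi)|\le e^{-n}|L_t|$. The last display, at the right endpoint of $I_n$, gives
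\[
\EE\sup_{t\in I_n}|Y_t(\xi)|^m\le C_m\,e^{m}N^{-m/2}.
\]
It remains to sum over these intervals, of which there are at most $1+\lambda T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:noise}}

The $L^m(\Omega)$ norm increases with $m$, so we may assume that $m\ge2$ and $(2+d/2)/m\le\varepsilon$.

\textbf{Step 1: the $L^a$ norm for $2\le a\le\infty$.} By Hausdorff-Young and \eqref{eq:Y}, $\sup_t\|M_t\|_a\le\|\widehat V(h\,\cdot)Y^*\|_{a'}$. Since $a'\le2\le m$, Minkowski's inequality and Lemma~\ref{lem:mode} give
\begin{equation}\label{eq:La}
\Big\|\sup_{t\le T}\|M_t\|_a\Big\|_{L^m(\Omega)}
\le\frac C{\sqrt N}\Big(\int|\widehat V(h\xi)|^{a'}(1+T|\xi|^2)^{a'/m}d\xi\Big)^{1/a'}
\le\frac C{\sqrt N}\,h^{-d/a'-2/m}.
\end{equation}
In the last step we changed variables, and used that $h\le1$ and that $\widehat V$ decays rapidly.

\textbf{Step 2: the $L^1$ norm.} Let $w(x)=(1+|x|)^m$ and $S=\frac1N\sum_j\sup_{t\le T}w(X^j_t)$. Since $|X^j_t|\le|X^j_0|+BT+\sqrt2\,|W^j_t|$, assumption $(\mathbf A)$ gives $\|S\|_{L^m(\Omega)}\le C$. From \eqref{eq:M} and $|J_s|\le Bu^N_s$,
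\[
|M_t|\le u^N_t+G_t*u^N_0+B\int_0^t|\nabla G_{t-s}|*u^N_s\,ds .
\]
The inequality $w(x+y)\le w(x)w(y)$ implies $\|w\,(f*g)\|_1\le\|wf\|_1\|wg\|_1$, and also $\|wu^N_s\|_1\le\|wV\|_1\,S$. For $0<t\le T$, scaling gives $\|wG_t\|_1\le C$ and $\|w\nabla G_t\|_1\le Ct^{-1/2}$. Therefore $\|wM_t\|_1\le CS$.

We apply the Cauchy-Schwarz inequality on the ball $\{|x|\le N^{1/m}\}$, and use $w\ge N$ outside it:
\begin{equation}\label{eq:L1}
\|M_t\|_1\le CN^{d/(2m)}\|M_t\|_2+CS/N .
\end{equation}

\textbf{Conclusion.} Let $a=\max(r,2)$. Then $\|M_t\|\le2\|M_t\|_1+\|M_t\|_a$, and
\[
N^{-1}\le N^{-1/2}h^{-d/2}\le N^{-1/2}h^{-d/a'}=N^{-\kappa}.
\]
Combining \eqref{eq:L1} with \eqref{eq:La} for the exponents $2$ and $a$, we find
\[
\Big\|\sup_{t\le T}\|M_t\|\Big\|_{L^m(\Omega)}\le CN^{-\kappa+(2\alpha+d/2)/m}\le CN^{-\kappa+\varepsilon}.
\]
This completes the proof. \qed

\end{document}
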